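\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{An Elementary Proof of the Moment Criteria for the Number of Visits of a Perturbed Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the perturbed random walk $T_n=\xi_1+\ldots+\xi_{n-1}+\eta_n$ built from i.i.d.\ pairs $(\xi_n,\eta_n)$, and let $N(x)$ count its visits to $(-\infty,x]$. Alsmeyer, Iksanov and Meiners determined exactly when $N(x)$ has a given exponential or power moment. We give a short, self-contained proof of their criteria, including the critical exponent. It needs no shot-noise processes, change of measure or decoupling, and it does not assume the corresponding results for ordinary random walks. We also recover their moment criteria for the first passage time and the last exit time.
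\end{abstract}

\section{Introduction}

This note gives a simpler proof of the moment criteria of Alsmeyer, Iksanov and Meiners \cite{AIM} for the number of visits of a perturbed random walk to a half-line. It starts from one observation: if the perturbed walk tends to $+\infty$, then the number of visits made while the unperturbed walk is high up has a geometric tail, with a ratio as small as we please.

\subsection{Setup}

Throughout, $(\xi,\eta),(\xi_1,\eta_1),(\xi_2,\eta_2),\ldots$ are i.i.d.\ in $\R^2$, the two coordinates may be dependent, and $\Prob\{\xi=0\}<1$. With $S_0:=0$ and $S_n:=\xi_1+\ldots+\xi_n$, the \emph{perturbed random walk (PRW)} is
\[
T_n:=S_{n-1}+\eta_n,\quad n\ge1.
\]
It is \emph{positively divergent} if $T_n\to\infty$ a.s. For $x\in\R$, put
\begin{gather*}
N(x):=\#\{n\ge1:T_n\le x\},\\
\tau(x):=\inf\{n\ge1:T_n>x\},\qquad \rho(x):=\sup\{n\ge1:T_n\le x\},
\end{gather*}
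where $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Thus $\tau(x)-1\le N(x)\le\rho(x)$.

We allow $\eta=0$, and write $N^*,\tau^*,\rho^*$ for the three quantities in that case. For instance, $N^*(x)=\#\{n\ge0:S_n\le x\}$. Other common conventions differ from these by at most one. Whatever we prove for all PRWs therefore applies to $(S_n)_{n\ge0}$.

\subsection{Earlier Work}

All theorems in Sect.~\ref{sec:main} are due to \cite{AIM}; see the monograph \cite{Iks} for the surrounding theory and \cite{IK} for recent work. For ordinary random walks, the power moment criteria are due to Kesten and Maller \cite{KM}, and the exponential ones can be found in Iksanov and Meiners \cite{IM}.

The treatment of $N(x)$ in \cite{AIM} takes these two papers as input. It establishes three moment theorems for shot-noise processes and applies them along ladder epochs. On the way it uses the Goldie--Maller criterion for positive divergence \cite{GM}, a change of measure, duality, moment bounds for stopped sums, decoupling of tangent sequences and a convex function inequality. Here five short lemmas replace this machinery. The required results of \cite{KM} are proved in the appendix.

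Several ideas below are borrowed. Sorting the visits by the position of $S_{n-1}$ is done in \cite{AIM} for powers $p<1$, with a first moment estimate in place of our geometric bound. The implication ``$S_{n-1}\le x-z$, $\eta_n\le z\Rightarrow T_n\le x$'' and the level shift \eqref{eq:shift} are also used there. The iteration in Lemma~\ref{lem:stray} is in the spirit of Khas'minskii's lemma \cite{Kha}, and Lemma~\ref{lem:critical} starts from a variant of Wald's martingale. Lemma~\ref{lem:root} parallels the principle that a linear delay equation with a positive solution has a real characteristic root \cite{GL}. The appendix uses a version of Erickson's renewal bound \cite{Eri}, the good-$\lambda$ method of Burkholder and Gundy \cite{BG}, and the usual reversal of increments \cite[Chap.~XII]{Fel}.

\section{Main Results}\label{sec:main}

Define
\[
\varphi(t):=\E e^{-t\xi},\qquad R:=-\log\inf_{t\ge0}\varphi(t).
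\]
If $\Prob\{\xi>0\}>0$, define also $J(t):=t/\E\min(\xi^+,t)$ for $t>0$ and $J(0):=1/\Prob\{\xi>0\}$. This function is called $J_+$ in \cite{AIM}.

\subsection{Finiteness of Moments of the Number of Visits}

Our main object is the following pair of criteria \cite[Theorems 2.6 and 2.9]{AIM}.

\begin{Theorem}\label{thm:expN}
Suppose that the PRW is positively divergent, and let $a>0$.

\smallskip\noindent
(a) If $\xi\ge0$ a.s.\ and $x\in\R$, then $\E e^{aN(x)}<\infty$ iff
\begin{equation}\label{eq:beta}
\beta:=e^a\,\Prob\{\xi=0,\eta\le x\}+\Prob\{\xi=0,\eta>x\}<1.
\end{equation}
The admissible $a$ form an interval $(0,a(x))$, where $a(x)$ is nonincreasing in $x$ and at least $-\log\Prob\{\xi=0\}$.

\smallskip\noindent
(b) If $\xi>0$ a.s., then $a(x)=\infty$ for every $x$.

\smallskip\noindent
(c) If $\Prob\{\xi<0\}>0$, these three conditions are equivalent:
\begin{align}
&\E e^{aN(x)}<\infty\quad\text{for some/all }x\in\R;\label{eq:eN}\\
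&\E e^{aN^*(x)}<\infty\quad\text{for some/all }x\in\R;\label{eq:eN*}\\
&a\le R.\label{eq:aR}
\end{align}
\end{Theorem}

\begin{Theorem}\label{thm:powN}
For a positively divergent PRW and $p>0$, these three conditions are equivalent:
\begin{align}
&\E N(x)^p<\infty\quad\text{for some/all }x\in\R;\label{eq:pN}\\
&\E N^*(x)^p<\infty\quad\text{for some/all }x\in\R;\label{eq:pN*}\\
&\E J(\xi^-)^{p+1}<\infty.\label{eq:Jxi}
\end{align}
\end{Theorem}

\subsection{Finiteness of Moments of the Related Quantities}

The other moment criteria of \cite{AIM} are Theorems 2.5, 2.7 and 2.10 there. They are not needed for the two results above, but they follow with little extra work.

\begin{Theorem}\label{thm:exptau}
Consider any PRW, and let $a>0$ and $x\in\R$.

\smallskip\noindent
(a) If $\Prob\{\xi<0,\eta\le x\}=0$, then $\E e^{a\tau(x)}<\infty$ iff $e^a\,\Prob\{\xi=0,\eta\le x\}<1$.

\smallskip\noindent
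(b) Otherwise, each of the following is equivalent to $a\le R$: $\E e^{a\tau(x)}<\infty$; $\E e^{a\tau(y)}<\infty$ for all $y\in\R$; $\E e^{a\tau^*(0)}<\infty$.
\end{Theorem}

\begin{Theorem}\label{thm:exprho}
Suppose that the PRW is positively divergent, $a>0$, $x\in\R$, and $\Prob\{\xi<0\}+\Prob\{\eta\le x\}>0$. These three conditions are equivalent:
\begin{align}
&\E e^{a\rho(x)}<\infty;\label{eq:erho}\\
&V_a(x):=\textstyle\sum_{n\ge1}e^{an}\,\Prob\{T_n\le x\}<\infty;\label{eq:V}\\
&\varphi(\gamma)=e^{-a},\ \ \E\xi e^{-\gamma\xi}>0\ \text{ and }\ \E e^{-\gamma\eta}<\infty\quad\text{for some }\gamma>0.\label{eq:gamma}
\end{align}
\end{Theorem}

\begin{Rem}
Condition \eqref{eq:gamma} does not involve $x$, and it merges the two cases listed in \cite{AIM}. If $\xi\ge0$ a.s., its first two parts amount to $a<-\log\Prob\{\xi=0\}$. Otherwise, by convexity, they require $a\le R$ and single out the smallest root $\gamma$, for which $\E\xi e^{-\gamma\xi}>0$ is automatic when $a<R$. This last inequality is misprinted with the opposite sign in Theorem 2.7(b) of the arXiv version of \cite{AIM}; compare the appendix of that paper, or \cite{IM}.
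\end{Rem}

\begin{Theorem}\label{thm:powrho}
For a positively divergent PRW and $p>0$, these three conditions are equivalent:
\begin{align}
&\E\rho(x)^p<\infty\quad\text{for some/all }x\in\R;\label{eq:prho}\\
&\E\rho^*(y)^p<\infty\ \text{ for some/all }y\ge0,\quad\text{and}\quad\E J(\eta^-)^{p+1}<\infty;\label{eq:prho*}\\
&\E J(\xi^-)^{p+1}<\infty\quad\text{and}\quad\E J(\eta^-)^{p+1}<\infty.\label{eq:JJ}
\end{align}
\end{Theorem}

\subsection{Notation and Overview}

We write $\E[X;A]$ for $\E X\1_A$ and $\F_n$ for the $\sigma$-field of the first $n$ pairs. A prime marks a quantity computed from the pairs that follow a given stopping time. The letter $C$ denotes finite positive constants. Once and for all, $z$ is a median of $\eta$:
\[
\Prob\{\eta\le z\}\ge\tfrac12,\qquad\Prob\{\eta\ge z\}\ge\tfrac12.
\]
When $x$ and $a$ are given, we put
\[
N_n:=\#\{1\le k\le n:T_k\le x\},\qquad u_n(c):=\E[e^{aN_n};S_n\le c].
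\]

Sect.~\ref{sec:tools} contains the five lemmas, and Sect.~\ref{sec:proofs} deduces the theorems. The appendix concerns ordinary random walks only. Its sole role in Theorems~\ref{thm:expN} and \ref{thm:powN} is to supply the equivalence of \eqref{eq:pN*} and \eqref{eq:Jxi}, which \cite{AIM} quotes from \cite{KM}.

\section{Estimates for the Number of Visits}\label{sec:tools}

In this section, $x\in\R$ and $a>0$ are fixed.

\subsection{Comparison with the Ordinary Random Walk}

Given a level $c$, call an index $k$ \emph{stray} if $S_{k-1}>c$ and $T_k\le x$. Let $M_n$ be the number of stray indices $k>n$. Then
\begin{equation}\label{eq:upper}
N(x)\le N^*(c)+M_0.
\end{equation}

\begin{Lemma}\label{lem:stray}
If the PRW is positively divergent, then $\varepsilon(c):=\Prob\{\inf_{k\ge1}T_k\le x-c\}$ tends to $0$ as $c\to\infty$, and
\[
\Prob\{M_n\ge j\mid\F_n\}\le\varepsilon(c)^j,\quad n\ge0,\ j\ge1.
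\]
\end{Lemma}

\begin{proof}
The first claim holds because $\inf_kT_k>-\infty$ a.s. Let $\nu$ be a stopping time and $\sigma:=\inf\{m\ge\nu:S_m>c\}$. Any stray index $k>\nu$ satisfies $k>\sigma$ and $T_k-S_\sigma\le x-c$. On $\{\sigma<\infty\}$, the sequence $(T_{\sigma+i}-S_\sigma)_{i\ge1}$ is a copy of the PRW independent of $\F_\sigma$. So, given $\F_\nu$, a stray index after $\nu$ exists with probability at most $\varepsilon(c)$. Apply this with $\nu=n$, and then with $\nu$ equal to each successive stray index after $n$.
\end{proof}

The reverse comparison also holds up to an error with a geometric tail.

\begin{Lemma}\label{lem:lower}
If the PRW is positively divergent, then
\[
\Prob\{N^*(x-z)\ge3N(x)+j\}\le(2/3)^j,\quad j\ge0.
\]
Since $x$ is arbitrary, it follows that $S_n\to\infty$ a.s.
\end{Lemma}

\begin{proof}
Let $D_n:=\#\{0\le k<n:S_k\le x-z\}-3N_n$. If $S_n>x-z$, then $D_{n+1}\le D_n$. If $S_n\le x-z$, then $D_{n+1}-D_n$ is $1$ or $-2$, and it is $-2$ whenever $\eta_{n+1}\le z$. As $\frac12\cdot\frac32+\frac12\cdot\frac49<1$, the sequence $(3/2)^{D_n}$ is a supermartingale. Fatou's lemma gives $\E(3/2)^{N^*(x-z)-3N(x)}\le1$, and Markov's inequality gives the claim.
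\end{proof}

\subsection{Exponential Estimates}

The first step removes the part of the path that follows the last visit of $(S_n)$ to $(-\infty,c]$.

\begin{Lemma}\label{lem:last}
If the PRW is positively divergent and $\sum_nu_n(c)<\infty$ for every $c$, then $\E e^{aN(x)}<\infty$.
\end{Lemma}

\begin{proof}
Choose $c\ge0$ with $e^a\varepsilon(c)\le1/2$. Then $\E[e^{aM_n}\mid\F_n]\le2$ by Lemma~\ref{lem:stray}. Almost surely there is a last $n\ge0$ with $S_n\le c$, and for this $n$ we have $N(x)\le N_n+1+M_n$. Therefore
\[
\E e^{aN(x)}\le\sum_{n\ge0}\E[e^{a(N_n+1+M_n)};S_n\le c]\le2e^a\sum_{n\ge0}u_n(c).\qedhere
\]
\end{proof}

At the critical exponent $a=R$, the series $\sum_ne^{an}\Prob\{S_n\le c\}$ may diverge, so the bound $N_n\le n$ is too crude to sum $u_n(c)$. Two telescoping sums do the job.

\begin{Lemma}\label{lem:critical}
If $\varphi(\gamma)\le e^{-a}$ for some $\gamma>0$, then $\sum_nu_n(c)<\infty$ for every $c$.
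\end{Lemma}

\begin{proof}
Put $b:=x-z$. Since $u_n:=u_n(c)$ increases with $c$, we may take $c>b$ so large that
\[
\lambda:=\E\big[e^{a\1_{\{\eta\le z\}}};\xi\le c-b\big]>1.
\]
Define
\[
v_n:=\E[e^{aN_n};b<S_n\le c],\qquad w_n:=\E e^{aN_n-\gamma S_n}.
\]
If $S_n>b$ and $\eta_{n+1}\ge z$, then $T_{n+1}>x$. Hence
\[
e^{aN_{n+1}}\le e^{aN_n}\big(e^a-(e^a-1)\1_{\{b<S_n\le c,\ \eta_{n+1}\ge z\}}\big).
\]
Multiply by $e^{-\gamma S_{n+1}}$, take expectations and use $e^a\varphi(\gamma)\le1$. This gives
\[
w_{n+1}\le w_n-\kappa v_n,\quad\text{where }\kappa:=(e^a-1)e^{-\gamma c}\,\E[e^{-\gamma\xi};\eta\ge z]>0.
\]
As $w_0=1$, we obtain $\sum_nv_n\le1/\kappa$ and $u_n\le e^{\gamma c}w_n\le e^{\gamma c}$.

If instead $S_n\le b$, then $\eta_{n+1}\le z$ forces $T_{n+1}\le x$, and $\xi_{n+1}\le c-b$ forces $S_{n+1}\le c$. Hence $u_{n+1}\ge\lambda(u_n-v_n)$, that is,
\[
(\lambda-1)u_n\le u_{n+1}-u_n+\lambda v_n.
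\]
Summation over $n$ yields $(\lambda-1)\sum_nu_n\le e^{\gamma c}+\lambda/\kappa$.
\end{proof}

In the converse direction, $\gamma$ is found as a growth rate of $y\mapsto\E e^{a\tau(y)}$.

\begin{Lemma}\label{lem:root}
If $\Prob\{\xi<0,\eta\le x\}>0$ and $\E e^{a\tau(x)}<\infty$, then $\varphi(\gamma)\le e^{-a}$ for some $\gamma>0$.
\end{Lemma}

\begin{proof}
The function $g(y):=\E e^{a\tau(y)}\ge1$ is nondecreasing. Conditioning on the first pair gives
\begin{equation}\label{eq:g}
g(y)\ge e^a\,\E[g(y-\xi);\eta\le y],\quad y\in\R.
\end{equation}
Choose $\delta>0$ with $\theta:=\Prob\{\xi\le-\delta,\eta\le x\}>0$. By \eqref{eq:g}, $g(y+\delta)\le g(y)/\theta$ for $y\ge x$. So $G:=\log g$ is finite everywhere and, as $L\to\infty$, we have $G(L)=O(L)$ and $G(L+s)-G(L)=O(1)$ for each fixed $s$. From now on, let $L\to\infty$ along a sequence on which $G(L)/L$ converges, and call the limit $\gamma\in[0,\infty)$.

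For fixed $r\ge0$ and $s\in\R$,
\[
\int_r^L\big(G(y-s)-G(y)\big)\dd y=\int_{r-s}^rG(y)\dd y-\int_{L-s}^LG(y)\dd y=-sG(L)+O(1).
\]
Jensen's inequality therefore gives
\[
\liminf_L\frac1L\int_r^L\frac{g(y-s)}{g(y)}\dd y\ge e^{-\gamma s}.
\]
Now divide \eqref{eq:g} by $g(y)$ and average over $y\in[0,L]$. Fatou's lemma and the last display, with $s=\xi$ and $r=\eta^+$, give $1\ge e^a\varphi(\gamma)$. In particular, $\gamma\ne0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proofs of the Results on $N(x)$}

We begin with two remarks on the case $\Prob\{\xi<0\}>0$. First, $\varphi$ is lower semicontinuous and tends to $\infty$, so it attains its infimum on $[0,\infty)$. Thus, for $a>0$,
\begin{equation}\label{eq:attain}
a\le R\quad\text{iff}\quad\varphi(\gamma)\le e^{-a}\text{ for some }\gamma>0.
\end{equation}
Second, $N(x)\ge N'(x-\xi_1)$. So, for nondecreasing $f\ge0$,
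\begin{equation}\label{eq:shift}
\E f(N(x))\ge\Prob\{\xi\le-\delta\}\,\E f(N(x+\delta)),
\end{equation}
where the probability is positive for small $\delta>0$. Hence $\E f(N(x))$ is finite for all $x$ as soon as it is finite for one.

\begin{proof}[Proof of Theorem~\ref{thm:expN}]
(a), (b). Note that $\beta=\E[e^{a\1_{\{\eta\le x\}}};\xi=0]$. Conditioning on the first pair gives
\[
\E e^{aN(x)}\ge\beta\,\E e^{aN(x)}+\Prob\{\xi>0\},
\]
so finiteness forces $\beta<1$. Conversely, let $\beta<1$. Since $T_k\ge\eta_k$, for every $\gamma>0$ we have
\[
u_n(c)\le e^{\gamma c}\,\E e^{aN_n-\gamma S_n}\le e^{\gamma c}\big(\E e^{a\1_{\{\eta\le x\}}-\gamma\xi}\big)^n.
\]
The last expectation tends to $\beta$ as $\gamma\to\infty$. So $\sum_nu_n(c)<\infty$, and Lemma~\ref{lem:last} applies. Solving \eqref{eq:beta} for $a$ gives
\[
a(x)=\log\Big(1+\frac{\Prob\{\xi>0\}}{\Prob\{\xi=0,\eta\le x\}}\Big)\in(0,\infty],
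\]
which proves the other claims in (a) and (b).

\smallskip\noindent
(c) By \eqref{eq:shift}, ``some'' and ``all'' are interchangeable.

\noindent
``\eqref{eq:aR}$\Rightarrow$\eqref{eq:eN}'': Combine \eqref{eq:attain} with Lemmas~\ref{lem:critical} and \ref{lem:last}.

\noindent
``\eqref{eq:eN}$\Rightarrow$\eqref{eq:aR}'': Take $x$ so large that $\Prob\{\xi<0,\eta\le x\}>0$. Since $\tau(x)\le N(x)+1$, Lemma~\ref{lem:root} applies.

\noindent
``\eqref{eq:eN*}$\Leftrightarrow$\eqref{eq:aR}'': By Lemma~\ref{lem:lower}, $S_n\to\infty$ a.s., so this is the case $\eta=0$ of what was just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powN}]
If $\xi\ge0$ a.s., then \eqref{eq:Jxi} is trivial, and \eqref{eq:pN} and \eqref{eq:pN*} hold for all $x$ by Theorem~\ref{thm:expN}(a). Otherwise, ``some'' and ``all'' are interchangeable by \eqref{eq:shift}.

\noindent
``\eqref{eq:pN*}$\Rightarrow$\eqref{eq:pN}'': Choose $c$ with $\varepsilon(c)<1$. By Lemma~\ref{lem:stray}, the term $M_0$ in \eqref{eq:upper} has moments of all orders.

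\noindent
``\eqref{eq:pN}$\Rightarrow$\eqref{eq:pN*}'': By Lemma~\ref{lem:lower}, $(N^*(x-z)-3N(x))^+$ has moments of all orders.

\noindent
``\eqref{eq:pN*}$\Leftrightarrow$\eqref{eq:Jxi}'': This is the criterion of Kesten and Maller for ordinary random walks. It is proved in Proposition~\ref{prop:KM}(a), (b).
\end{proof}

\subsection{Proofs of the Results on $\tau(x)$ and $\rho(x)$}

\begin{proof}[Proof of Theorem~\ref{thm:exptau}]
Choose $c$ with $e^a\,\Prob\{\eta\le x-c\}\le1/2$, and put
\[
\pi_n:=e^{an}\,\Prob\{\tau(x)>n\},\qquad\tilde u_n:=e^{an}\,\Prob\{\tau(x)>n,\ S_n\le c\}.
\]
Then $\E e^{a\tau(x)}<\infty$ iff $\sum_n\pi_n<\infty$. Splitting according to whether $S_n\le c$ gives $\pi_{n+1}\le e^a\tilde u_n+\pi_n/2$. So $\sum_n\tilde u_n<\infty$ is sufficient.

(a) Necessity follows from $\pi_n\ge(e^a\,\Prob\{\xi=0,\eta\le x\})^n$. On $\{\tau(x)>n\}$, induction on $k$ shows that a.s.\ $\eta_k\le x$ and $\xi_k\ge0$ for all $k\le n$. Hence $\tilde u_n\le e^{\gamma c}(e^a\,\E[e^{-\gamma\xi};\eta\le x])^n$ for $\gamma>0$. The base of this power tends to $e^a\,\Prob\{\xi=0,\eta\le x\}$ as $\gamma\to\infty$, which proves sufficiency.

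(b) If $\E e^{a\tau(x)}<\infty$, then $a\le R$ by Lemma~\ref{lem:root}. Conversely, let $a\le R$. As $N_n=n$ on $\{\tau(x)>n\}$, we have $\tilde u_n\le u_n(c)$, which is summable by \eqref{eq:attain} and Lemma~\ref{lem:critical}. This argument works for every level $y$ in place of $x$. The claim on $\tau^*(0)$ is the case $\eta=0$, $x=0$.
\end{proof}

The next proof follows \cite{AIM,IM} and is included for completeness. It alone uses two classical facts about a nondegenerate random walk with finite mean $\mu$ and renewal measure $U$; see \cite[Chaps.~VI and XI]{Fel}. If $\mu=0$, the walk is recurrent (Chung--Fuchs), so every half-line contains a bounded interval of infinite $U$-mass. If $\mu>0$, then $U((y-h,y])\to h/\mu$ as $y\to\infty$ for a suitable $h>0$ (Blackwell).

\begin{proof}[Proof of Theorem~\ref{thm:exprho}]
The bounds $\Prob\{\rho(x)=n\}\le\Prob\{T_n\le x\}\le\Prob\{\rho(x)\ge n\}$ show that \eqref{eq:erho} and \eqref{eq:V} are equivalent. These conditions imply $\varphi(t)\le e^{-a}$ for some $t>0$. Indeed, if $\Prob\{\xi<0\}>0$, use $N(x)\le\rho(x)$ and Theorem~\ref{thm:expN}(c). If $\xi\ge0$ a.s., then $\Prob\{T_{n+1}\le x\}\ge\Prob\{\xi=0\}^n\,\Prob\{\eta\le x\}$ forces $\varphi(\infty)=\Prob\{\xi=0\}<e^{-a}$. In both cases $\varphi(\gamma)=e^{-a}$ has a smallest root, at which $\E\xi e^{-\gamma\xi}=-\varphi'(\gamma-)\ge0$.

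So each of the three conditions provides $\gamma>0$ such that $e^{a-\gamma s}\,\Prob\{\xi\in\mathrm ds\}$ is a probability law with mean $\mu\in[0,\infty)$. If $U$ is its renewal measure, then
\[
V_a(x)=e^a\,\E V(x-\eta),\quad\text{where }V(y):=\int_{(-\infty,y]}e^{\gamma s}\,U(\mathrm ds).
\]
If $\mu=0$, then $V\equiv\infty$. If $\mu>0$, then $U$ is bounded on unit intervals by \eqref{eq:green} below, so $V(y)\le Ce^{\gamma y}$ for all $y$. Also $V(y)\ge e^{\gamma y}/C$ for large $y$, by Blackwell's theorem. Thus $V_a(x)<\infty$ iff $\mu>0$ and $\E e^{-\gamma\eta}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powrho}]
Proposition~\ref{prop:KM} and $N^*\le\rho^*$ show that \eqref{eq:prho*} and \eqref{eq:JJ} are equivalent. Since $J$ is nondecreasing and subadditive, for each $x$ the condition on $\eta$ is equivalent to
\begin{equation}\label{eq:Jeta}
\E[J(x-\eta)^{p+1};\eta<x]<\infty.
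\end{equation}

\noindent
``\eqref{eq:JJ}$\Rightarrow$\eqref{eq:prho}'': For any $x$,
\[
\rho(x)^p\le\rho^*(0)^p+\sum_{n\ge1}n^p\1_{\{0<S_{n-1}\le x-\eta_n\}}.
\]
By \eqref{eq:green} and Proposition~\ref{prop:KM}(c), $\sum_nn^p\,\Prob\{0<S_{n-1}\le t\}\le CJ(t)^{p+1}$ for $t>0$. As $\eta_n$ is independent of $S_{n-1}$, \eqref{eq:Jeta} gives $\E\rho(x)^p<\infty$.

\noindent
``\eqref{eq:prho}$\Rightarrow$\eqref{eq:JJ}'': Let $\E\rho(x)^p<\infty$ for some $x$. The condition on $\xi$ follows from $N(x)\le\rho(x)$ and Theorem~\ref{thm:powN}. To prove \eqref{eq:Jeta} we may replace $\xi$ by $\xi^+$, since this preserves $J$ and can only raise the $T_n$. Then $\E N(x)<\infty$ by Theorem~\ref{thm:expN}(a). Restarting at the first $n\ge j$ with $T_n\le x$, where $S_n\ge0$, gives
\[
\sum_{n\ge j}\Prob\{T_n\le x\}\le(1+\E N(x))\,\Prob\{\rho(x)\ge j\}.
\]
Multiply by $j^p-(j-1)^p$ and sum over $j\ge1$ to get $\sum_nn^p\,\Prob\{T_n\le x\}<\infty$. For $t>0$, \eqref{eq:slow} gives $\Prob\{S_{n-1}\le t\}\ge1/2$ whenever $n\le1+J(t)/2$. Hence $\sum_nn^p\,\Prob\{S_{n-1}\le t\}\ge J(t)^{p+1}/C$. Putting $t=x-\eta$ and taking expectations proves \eqref{eq:Jeta}.
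\end{proof}

\section{Appendix: Auxiliary Results}

Throughout the appendix, $S_n\to\infty$ a.s. Put
\[
W:=-\min_{n\ge0}S_n,\qquad\sigma:=\inf\{n:S_n<0\},\qquad q:=\Prob\{\sigma=\infty\}.
\]
We have $q>0$, because the minimum is attained at some index, and at any given index with probability at most $q$.

\subsection{Elementary Facts}

The formula $1/J(t)=\E\min(\xi^+/t,1)$ shows that $J\ge1$ and that $J$ is nondecreasing. Since $J(t)/t$ is nonincreasing, $J$ is subadditive. We also use that, for random variables $X_k\ge0$ and $p>0$,
\begin{equation}\label{eq:geom}
\E X_k^p\le C(1-q)^{k-1}\text{ for all }k\ge1\quad\Longrightarrow\quad\E\Big(\sum_kX_k\Big)^p\le C_1,
\end{equation}
with $C_1<\infty$ depending only on $C,p,q$. This follows from Minkowski's inequality if $p\ge1$, and from subadditivity of $s\mapsto s^p$ if $p<1$.

\begin{Lemma}
For $t>0$, $y\in\R$ and $p\ge0$ (with $0^0=1$),
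\begin{gather}
\Prob\Big\{\max_{k\le n}S_k>t\Big\}\le\frac n{J(t)},\label{eq:slow}\\
\sum_{n\ge0}(n+1)^p\,\Prob\{y\le S_n\le y+t\}\le\frac2q\,J(t)\,\E\rho^*(y+t)^p.\label{eq:green}
\end{gather}
\end{Lemma}

\begin{proof}
The indicator of the event in \eqref{eq:slow} is at most $\sum_{k\le n}\min(\xi_k^+/t,1)$. For \eqref{eq:green}, let $A_n$ be the event that $S_n\in[y,y+t]$ and $S_k\ge S_{n+1}$ for all $k>n$. For those $n$ for which $A_n$ occurs, the intervals $(S_n,S_n+\min(\xi_{n+1}^+,t))$ are disjoint subsets of $[y,y+2t]$, and $n+1\le\rho^*(y+t)$. Hence
\[
\sum_{n\ge0}(n+1)^p\1_{A_n}\min(\xi_{n+1}^+,t)\le2t\,\rho^*(y+t)^p.
\]
By independence, the $n$th term has mean $(n+1)^p\,\Prob\{y\le S_n\le y+t\}\,qt/J(t)$.
\end{proof}

\subsection{Power Moments for Ordinary Random Walks}

\begin{Prop}[Kesten and Maller \cite{KM}]\label{prop:KM}
Let $p>0$.

\noindent
(a) If $\E N^*(0)^p<\infty$, then $\E J(\xi^-)^{p+1}<\infty$.

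\noindent
(b) If $\E J(\xi^-)^{p+1}<\infty$, then $\E N^*(t)^p\le CJ(t)^p$ for all $t\ge0$.

\noindent
(c) Under the same condition, $\E\rho^*(t)^p\le CJ(t)^p$ for all $t\ge0$.
\end{Prop}

\begin{proof}
(a) For $t>0$, \eqref{eq:slow} gives $\Prob\{N^*(t)>J(t)/2\}\ge1/2$ and
\[
\sum_{n\ge0}\Prob\{\sigma>n,\ S_n\le t\}\ge\sum_{0\le n\le qJ(t)/2}\Big(q-\frac n{J(t)}\Big)\ge\frac{q^2}4J(t).
\]
The events $\{\sigma>n,\ \xi_{n+1}<0,\ S_n\le\xi_{n+1}^-/2\}$ are disjoint, because the $n$th one forces $\sigma=n+1$. On that event $S_{n+1}\le-\xi_{n+1}^-/2$, so restarting at time $n+1$ gives $N^*(0)\ge(N^*)'(\xi_{n+1}^-/2)$. The two bounds above, with $t=\xi^-/2$, now yield
\[
\E N^*(0)^p\ge2^{-p-3}q^2\,\E[J(\xi^-/2)^{p+1};\xi<0].
\]
Finally, $J(\xi^-)\le2J(\xi^-/2)$.

\smallskip\noindent
(b) We first show that $\E J(W)^p<\infty$. By \eqref{eq:green} with exponent $0$,
\[
m:=\E[J(-S_\sigma)^p;\sigma<\infty]\le\sum_{n\ge0}\E[J(\xi^-)^p;0\le S_n<\xi^-]\le\frac2q\,\E J(\xi^-)^{p+1}.
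\]
Let $X_k$ be $J$ of the size of the $k$th drop of the running minimum, or $0$ if there are fewer than $k$ drops. Then $\E X_k^p=(1-q)^{k-1}m$ and $J(W)\le J(0)+\sum_kX_k$, so \eqref{eq:geom} applies.

Next, \eqref{eq:green} gives $\E[N^*(s)-N^*(0)]\le2J(s)/q$. We can therefore fix $K$ so large that, for all $s\ge0$,
\begin{equation}\label{eq:tight}
\Prob\{N^*(s)>KJ(s)\}\le\Prob\{N^*(0)>K/2\}+\frac4{qK}\le2^{-p-1}.
\end{equation}
Put $X:=N^*(t)$ and $Z:=KJ(t+W)$. For $u>0$, let $\nu$ be the time of visit number $\lfloor u\rfloor+1$ of $(S_n)$ to $(-\infty,t]$, so that $\{\nu<\infty\}=\{X>u\}$. If $X>2u$ and $Z\le u$, then the walk restarted at $\nu$ satisfies
\[
(N^*)'(t-S_\nu)=X-\lfloor u\rfloor>u\ge KJ(t-S_\nu).
\]
By \eqref{eq:tight} and the strong Markov property,
\[
\Prob\{X>2u\}\le\Prob\{Z>u\}+2^{-p-1}\,\Prob\{X>u\}.
\]
Integration against $pu^{p-1}\dd u$ over $(0,L)$ gives
\[
2^{-p}\,\E(X\wedge L)^p\le\E Z^p+2^{-p-1}\,\E(X\wedge L)^p.
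\]
Rearranging and letting $L\to\infty$, we get $\E X^p\le2^{p+1}\E Z^p$. This is at most $CJ(t)^p$, because $Z\le K(J(t)+J(W))$ and $J\ge1$.

\smallskip\noindent
(c) Let $\Lambda$ be the last index at which $(S_n)$ attains its minimum. If $\Lambda\ge n$, then $S_n-S_k\le S_n-\min_{j\ge n}S_j$ for all $k\le n$. The right side is a copy of $W$ independent of $\F_n$. Reversing the first $n$ increments therefore gives
\[
\Prob\{\Lambda\ge n\}\le\Prob\Big\{\max_{k\le n}S_k\le\widetilde W\Big\}\le\Prob\{N^*(\widetilde W)>n\},
\]
where $\widetilde W$ is a copy of $W$ independent of the walk. By (b) and its proof, $\E\Lambda^p\le C\,\E J(W)^p<\infty$.

Now $\rho^*(t)-N^*(t)$ is the total length of the finite excursions of $(S_n)$ above $t$. Each excursion lasts forever with conditional probability at least $q$, so a $k$th excursion starts with probability at most $(1-q)^{k-1}$. If it is finite, the step that ends it takes the walk below all its positions during the excursion. Its length is then at most $\Lambda'$, computed from its starting time. By \eqref{eq:geom}, $\E(\rho^*(t)-N^*(t))^p$ is bounded in $t$, and (c) follows from (b).
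\end{proof}

\end{document}
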